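\RequirePackage{amsmath}
\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\SSP}{\mathrm{SS}}
\newcommand{\st}{\: : \:}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Ort}{O}

\begin{document}
\title{On Generalized Dirichlet Domains: A Short Lexicographic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A fundamental domain of a finite orthogonal group is a closed convex set whose images under the group tile the space. Verschae, Villagra and von Niederh\"ausern construct such sets from any chain of vector stabilizers and call them generalized Dirichlet domains. Their proof starts from Dirichlet's theorem and climbs the chain one subgroup at a time.

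We give a proof of a few lines that uses neither Dirichlet's theorem nor induction. Each group element contributes a single inequality to the domain, and this inequality is the leading term of a lexicographic comparison. The same observation shows that every generalized Dirichlet domain is subgroup consistent and is the closure of a set of lexicographic maxima. In particular, it identifies the Schreier-Sims cone with the closure of the lexicographically maximal vectors.

We also include short proofs that every permutation group of degree $n$ has a fundamental domain with at most $n-1$ facets, that this bound is tight, and that the facets of subgroup consistent domains are of Dirichlet type.
\end{abstract}

\section{Introduction}

When a finite group $G$ leaves an optimization problem invariant, it is enough to search a region that contains a point of every $G$-orbit. In integer programming such a region is usually cut out by linear inequalities added to the model. A \emph{fundamental domain} is a closed convex region of this kind with nothing to spare: its images under $G$ cover $\R^n$ and overlap only on their boundaries.

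The classical example is the Dirichlet domain. It is given by the inequalities $\alpha^tx\ge\alpha^tgx$ for $g\in G$, where $\alpha$ has trivial stabilizer, and it may have very many facets. The main result of Verschae, Villagra and von Niederh\"ausern~\cite{VVN} is a more flexible construction. One writes these inequalities for any vector $\alpha$, replaces $G$ by the stabilizer of $\alpha$, and repeats with a new vector. They prove that the outcome, a \emph{generalized Dirichlet domain} (GDD), is always a fundamental domain. In this article we give a simpler proof of that theorem.

\paragraph{Related Work.}
Selecting the points of an orbit that maximize one linear form is an idea that goes back to Dirichlet~\cite{Dir}. See \cite[Ch.~3]{GB} and \cite[Ch.~6]{Rat} for textbook accounts, and Friedman~\cite{Fri} for its use in integer programming. Era\c{s}cu and Middeke~\cite{EM} recently applied the same argument with one polynomial in place of the linear form.

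For permutation groups, Liberti and Ostrowski~\cite{LO} and Salvagnin~\cite{Sal} derive the \emph{Schreier-Sims inequalities} from a chain of coordinate stabilizers; Hojny et al.~\cite{HJPV} study them further. Related constructions of fundamental domains are due to Danielson~\cite{Dan} and to Aslan, Platt and Sheard~\cite{APS}, the latter building on Dixon and Majeed~\cite{DM}.

The closest precedent for our argument comes from constraint programming. The lex-leader constraints of Crawford et al.~\cite{CGLR} compare a vector lexicographically with each of its permuted copies. Puget~\cite{Pug} observed that, if all variables take distinct values, each of these constraints reduces to one inequality, at the first index that the permutation moves. He also showed that $n-1$ such inequalities suffice. Goldsztejn et al.~\cite{GJRT} use these inequalities as a relaxation of the lex-leader constraints for real variables. We borrow this truncation and apply it to arbitrary linear forms and arbitrary finite orthogonal groups.

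\paragraph{Our Contribution.}
We prove Theorems~2 and~3 of~\cite{VVN} in full generality; they are the two parts of Theorem~\ref{thm:gdd} below. (We follow the numbering of the arXiv version of~\cite{VVN}.) The original proof has three stages: Dirichlet's theorem, a step that extends a fundamental domain from the stabilizer of one vector to the whole group, and an induction along the chain. Subgroup consistency then takes a second induction. The lexicographic description of the Schreier-Sims cone takes three more lemmas, which involve a limit of Dirichlet domains and a tie-breaking perturbation.

We put the lexicographic order first. We score each point by the list of values $\alpha_i^tx$ and choose a point of largest score in each orbit. This treats the whole chain at once (Theorem~\ref{thm:main}). For a chain of length one, the argument is a condensed form of the extension step of~\cite{VVN}. The gain is that a chain of any length costs no more, and that Dirichlet's theorem, subgroup consistency and the lexicographic description need no separate machinery. The last of these now holds for every GDD (Corollary~\ref{cor:closure}).

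For completeness we also prove the tight bound on the number of facets, where we use Puget's argument, and the theorem on facets of subgroup consistent domains, where a short observation replaces Lemmas~1--3 of~\cite{VVN}. No result of~\cite{VVN} is used in any proof. We do not revisit its results on running time, exactness, or overrepresented orbits.

\section{Notation and Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $G$ is always a finite subgroup of the orthogonal group $\Ort_n(\R)$. Since $g^t=g^{-1}$, an element $g\in G$ fixes a vector $\alpha$ if and only if $\alpha^tg=\alpha^t$. The stabilizer of $\alpha$ is $G_\alpha$. A \emph{transversal} for a subgroup is a set of representatives of its left cosets. A permutation $g\in S_n$ acts on $\R^n$ by $(gx)_i=x_{g^{-1}(i)}$.

For $u,v\in\R^m$ we write $u\succ v$ if $u\neq v$ and the first non-zero entry of $u-v$ is positive, and $u\succeq v$ if $u\succ v$ or $u=v$. This is the lexicographic order, which is total. The interior and the closure of a set $S$ are $\inte(S)$ and $\overline{S}$.

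\begin{definition}\label{def:fd}
A closed convex set $F\subseteq\R^n$ is a \emph{fundamental domain} for $G$ if
\begin{enumerate}
\item every $G$-orbit meets $F$, and
\item whenever $g\in G$ and both $x$ and $gx$ lie in $\inte(F)$, we have $g=\id$.
\end{enumerate}
\end{definition}

Equivalently, as in~\cite{VVN}, the sets $gF$ for $g\in G$ cover $\R^n$ and have pairwise disjoint interiors. The space $\R^n$ is a fundamental domain for the trivial group.

The main theorem needs one geometric fact: a non-zero linear form that is non-negative on a set is positive on its interior. The later results use three more standard facts. A closed convex set with non-empty interior is the closure of its interior. A convex set that meets every $G$-orbit has non-empty interior, since otherwise it lies in a hyperplane and finitely many hyperplanes cover $\R^n$. Finally, any linear description of a full-dimensional polyhedron contains an inequality defining each facet.

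\section{Generalized Dirichlet Domains}\label{sec:gdd}

Let $\alpha_1,\dots,\alpha_m\in\R^n$ be arbitrary. Put $G_0:=G$ and $G_i:=\{g\in G_{i-1}\st g\alpha_i=\alpha_i\}$ for $i\in[m]$, and consider the cone
\begin{equation}\label{eq:cone}
C:=\{x\in\R^n\st \alpha_i^tx\ge\alpha_i^tgx\ \text{ for all } i\in[m] \text{ and } g\in G_{i-1}\}.
\end{equation}
We define the \emph{score} of a point $x$ as
\[
\varphi(x):=(\alpha_1^tx,\dots,\alpha_m^tx).
\]

An element of $G_m$ preserves scores and contributes only trivial inequalities to~\eqref{eq:cone}. Any other element $g$ lies in $G_{i-1}\setminus G_i$ for exactly one $i$. Then the first $i-1$ entries of $\varphi(x)-\varphi(gx)$ vanish identically, and the next one is the non-zero linear form
\[
\ell_g(x):=\alpha_i^tx-\alpha_i^tgx .
\]
The only non-trivial inequality that $g$ contributes to~\eqref{eq:cone} is $\ell_g(x)\ge0$. Therefore
\[
C=\{x\in\R^n\st \ell_g(x)\ge0\ \text{ for all } g\in G\setminus G_m\},
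\]
and the definition of the lexicographic order gives
\begin{equation}\label{eq:key}
\varphi(x)\succeq\varphi(gx)\ \Longrightarrow\ \ell_g(x)\ge0,
\qquad\qquad
\ell_g(x)>0\ \Longrightarrow\ \varphi(x)\succ\varphi(gx).
\end{equation}
These two implications yield the two conditions of Definition~\ref{def:fd}.

\begin{theorem}\label{thm:main}
If $D$ is a fundamental domain for $G_m$, then $F:=D\cap C$ is a fundamental domain for $G$.
\end{theorem}

\begin{proof}
The set $F$ is closed and convex. In a given $G$-orbit, pick a point $x$ of lexicographically largest score. As $G_m$ preserves scores and every $G_m$-orbit meets $D$, we may pick $x$ in $D$. By~\eqref{eq:key}, also $x\in C$.

Now let $x$ and $gx$ lie in $\inte(F)$. If $g\notin G_m$, then $\ell_g(x)>0$ and $\ell_{g^{-1}}(gx)>0$, so \eqref{eq:key} gives $\varphi(x)\succ\varphi(gx)\succ\varphi(x)$, which is impossible. Hence $g\in G_m$, and $g=\id$ because $x,gx\in\inte(D)$.\qed
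\end{proof}

Dirichlet's theorem is the case $m=1$ with $G_1=\{\id\}$ and $D=\R^n$. To recover the statements of~\cite{VVN}, we recall their Algorithm~1.

\medskip
\noindent\textbf{The GDD algorithm.} For $i=1,2,\dots$, as long as $G_{i-1}\neq\{\id\}$, do the following.
\begin{enumerate}
\item Choose a vector $\alpha_i$ that is moved by some element of $G_{i-1}$, and let $G_i$ be its stabilizer in $G_{i-1}$.
\item Choose a transversal $T_i$ for $G_i$ in $G_{i-1}$.
\item Record the inequalities $\alpha_i^tx\ge\alpha_i^thx$ for $h\in T_i\cup T_i^{-1}$.
\end{enumerate}
The output is the cone defined by all recorded inequalities. A \emph{GDD} is any cone obtained in this way.

\begin{theorem}[{\cite[Theorems 2 and 3]{VVN}}]\label{thm:gdd}
Let $G\le\Ort_n(\R)$ be finite.
\begin{enumerate}
\item[(a)] Let $\alpha\in\R^n$ and $F_\alpha:=\{x\st\alpha^tx\ge\alpha^tgx \text{ for all } g\in G\}$. If $D$ is any fundamental domain for $G_\alpha$, then $D\cap F_\alpha$ is a fundamental domain for $G$. For any transversal $T$ for $G_\alpha$ in $G$, the inequalities with $g\in T\cup T^{-1}$ suffice to describe $F_\alpha$.
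\item[(b)] The GDD algorithm stops after at most $n$ iterations, and its output is a fundamental domain for $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first claim is Theorem~\ref{thm:main} with $m=1$. For the second, every $g\in G$ can be written as $kr^{-1}$ with $k\in G_\alpha$ and $r\in T$, and then $\alpha^tg=\alpha^tr^{-1}$.

(b) The group $G_{i-1}$ fixes $\alpha_1,\dots,\alpha_{i-1}$ but not $\alpha_i$, so the chosen vectors are linearly independent. Thus the algorithm stops after $m\le n$ iterations, with $G_m=\{\id\}$. By the second claim of (a), applied to each $G_{i-1}$, the output is $C$. Apply Theorem~\ref{thm:main} with $D=\R^n$.\qed
\end{proof}

This completes the proof of the main result; the counting of iterations and the remark on transversals are as in~\cite{VVN}. Conversely, the cone $C$ of any list with $G_m=\{\id\}$ is a GDD. Indeed, deleting the vectors $\alpha_i$ with $G_i=G_{i-1}$ removes only trivial inequalities and leaves a valid run of the algorithm.

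\subsection{The Lex-Max Fundamental Domain}

The implications~\eqref{eq:key} also show how close $C$ is to the set of points of largest score,
\[
L:=\{x\in\R^n\st\varphi(x)\succeq\varphi(gx)\ \text{ for all } g\in G\}.
\]

\begin{corollary}\label{cor:closure}
For any vectors $\alpha_1,\dots,\alpha_m$ we have $\inte(C)\subseteq L\subseteq C$ and $\overline{L}=C$.
\end{corollary}

\begin{proof}
Both inclusions follow from~\eqref{eq:key}, since $G_m$ preserves scores. The set $L$ meets every orbit, so $C$ has non-empty interior and is the closure of that interior.\qed
\end{proof}

\begin{example}\label{ex:cyclic}
Let $G$ be generated by $g=(1\;2\;3\;4)$, and take $\alpha_1=(1,0,1,0)$ and $\alpha_2=(1,0,0,0)$, as in \cite[Example~1]{VVN}. The score is $\varphi(x)=(x_1+x_3,\,x_1)$, and
\[
\ell_g(x)=\ell_{g^3}(x)=x_1+x_3-x_2-x_4,\qquad \ell_{g^2}(x)=x_1-x_3 .
\]
The point $(1,2,1,0)$ lies in $C$ and has score $(2,1)$. Its orbit contains $(2,1,0,1)$, which has score $(2,2)$. Hence $L\neq C$, and the closure in Corollary~\ref{cor:closure} is needed.\hfill$\triangle$
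\end{example}

Now let $G\le S_n$, and take for $\alpha_1,\dots,\alpha_n$ the standard basis of $\R^n$. Then $G_i$ consists of the elements of $G$ that fix each of $1,\dots,i$. Let $\Delta_i\subseteq\{i,\dots,n\}$ be the orbit of the index $i$ under $G_{i-1}$. The \emph{Schreier-Sims cone} and the set of lexicographically maximal vectors are
\begin{align*}
\SSP_G&:=\{x\in\R^n\st x_i\ge x_j\ \text{ for all } i\in[n] \text{ and } j\in\Delta_i\},\\
\Lex_G&:=\{x\in\R^n\st x\succeq gx\ \text{ for all } g\in G\}.
\end{align*}

\begin{theorem}[{\cite[Theorems 4--6 and Proposition 6]{VVN}}]\label{thm:ss}
Let $G\le S_n$ have $f$ orbits on $[n]$. Then $\SSP_G=\overline{\Lex_G}$. This cone is a GDD, hence a fundamental domain for $G$, and it has at most $n-f$ facets.
\end{theorem}

\begin{proof}
Here $\varphi(x)=x$, so $L=\Lex_G$. Also $\alpha_i^tgx=x_{g^{-1}(i)}$, so $C=\SSP_G$. As $G_n=\{\id\}$, everything but the last claim follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:closure}.

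We count facets following Puget~\cite{Pug}. For $j\in[n]$, let $p(j)$ be the largest $i<j$ with $j\in\Delta_i$, if there is one. There is none when $j$ is the smallest index of its $G$-orbit, so there are at most $n-f$ inequalities $x_{p(j)}\ge x_j$. We show by induction on $j$ that they imply $x_i\ge x_j$ whenever $j\in\Delta_i$ and $i<j$. Put $p:=p(j)$, so that $i\le p<j$. If $p=i$, there is nothing to prove. Otherwise $p$ and $j$ lie in one orbit of $G_{p-1}\le G_{i-1}$. Hence $p\in\Delta_i$, and $x_i\ge x_p\ge x_j$ by induction.\qed
\end{proof}

The resulting bound of $n-1$ facets cannot be improved.

\begin{proposition}[{\cite[Proposition 7]{VVN}}]
Every fundamental domain $F$ for $S_n$ has exactly $n-1$ facets.
\end{proposition}

\begin{proof}
No point of $\inte(F)$ is fixed by a transposition, so each such point has distinct coordinates. By convexity, all of them order their coordinates in the same way, say $x_1>\dots>x_n$. Thus $F=\overline{\inte(F)}$ is contained in $W:=\{x\st x_1\ge\dots\ge x_n\}$. Every orbit has exactly one point in $W$ and at least one in $F$, so $F=W$. This cone is defined by $n-1$ linearly independent inequalities.\qed
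\end{proof}

\section{The Geometric Structure of Subgroup Consistent Domains}

Let $F$ be a fundamental domain for $G$. For each $g\in G\setminus\{\id\}$, let $H_g=\{x\st\gamma_g^tx\ge0\}$ with $\gamma_g\neq0$. The family $\{H_g\}$ \emph{represents} $F$ if each form $\gamma_g^tx$ is non-negative on $F$ and non-positive on $gF$. Any hyperplane separating $F$ from $gF$ passes through the origin, since $0\in F\cap gF$.

\begin{definition}[\cite{VVN}]
The domain $F$ is \emph{subgroup consistent} for a representing family $\{H_g\}$ if, for every subgroup $G'\le G$, the set $\bigcap_{g\in G'\setminus\{\id\}}H_g$ is a fundamental domain for $G'$. The empty intersection is $\R^n$.
\end{definition}

For GDDs this property is immediate, because the form $\ell_g$ does not depend on the group in which $g$ is considered.

\begin{proposition}[{\cite[Proposition 5]{VVN}}]
Every GDD is subgroup consistent.
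\end{proposition}

\begin{proof}
Write the GDD as in~\eqref{eq:cone}, with $G_m=\{\id\}$, and put $H_g:=\{x\st\ell_{g^{-1}}(x)\ge0\}$. The elements $g$ and $g^{-1}$ fix the same vectors, so $\ell_{g^{-1}}(gx)=-\ell_g(x)$. Hence $\{H_g\}$ represents $C$. For $G'\le G$, the set $\bigcap_{g\in G'\setminus\{\id\}}H_g$ is the cone~\eqref{eq:cone} of the group $G'$ and the same vectors $\alpha_1,\dots,\alpha_m$. Theorem~\ref{thm:main} applies to it with $D=\R^n$.\qed
\end{proof}

Finally, the facets of any subgroup consistent domain have the same form as those of a Dirichlet domain.

\begin{theorem}[{\cite[Theorem 1]{VVN}}]
Let $F$ be subgroup consistent for $\{H_g\}$. For each $g\neq\id$ there is $\beta_g\in\R^n$ with $\gamma_g=(\id-g)\beta_g$. Every facet of $F$ is defined by one of the inequalities $\beta_g^tx\ge\beta_g^tg^{-1}x$.
\end{theorem}

\begin{proof}
If $gx=x$, then $\{x\}$ and $\{-x\}$ are orbits of the cyclic group $\langle g\rangle$. By hypothesis, $H_g$ contains a fundamental domain for this group, so it contains both $x$ and $-x$. Thus $\gamma_g^tx=0$. This shows that
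\[
\gamma_g\in\ker(\id-g)^\perp=\ker(\id-g^t)^\perp=\im(\id-g).
\]
It remains to see that $F$ equals $P:=\bigcap_{g\neq\id}H_g$. Clearly $F\subseteq P$. A point of $\inte(P)$ satisfies $\gamma_g^tx>0$ for all $g\neq\id$, so it lies in none of the corresponding sets $gF$, and therefore it lies in $F$. Taking closures gives $P\subseteq F$.\qed
\end{proof}

\section{Future Work}

We do not settle the two questions raised in~\cite{VVN}. The first asks whether every fundamental domain is a GDD. The set $\overline{L}=C$ is $G_m$-invariant, so it is a fundamental domain exactly when $G_m$ is trivial. The question can therefore be asked without mentioning stabilizers.

\medskip
\noindent\textbf{Q1:} Is every fundamental domain the closure of the set of points that lexicographically maximize, on their own orbits, a fixed list of linear forms?
\medskip

The second asks whether every group has a fundamental domain with polynomially many facets and only one point from each binary orbit. For a GDD, two points of one orbit can both survive for only two reasons: they tie for the largest score, or one of them is added in passing from $L$ to $\overline{L}$, as in Example~\ref{ex:cyclic}. This suggests a special case.

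\medskip
\noindent\textbf{Q2:} For which permutation groups can the vectors $\alpha_i$ be chosen so that neither happens on $\{0,1\}^n$, while $C$ has polynomially many facets?

\end{document}
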